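\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
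\pagestyle{plain}

\title{The Gieseker-Petri theorem with many marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gieseker-Petri theorem [Gieseker '82] is known to extend to linear series with
ramification imposed at one or two general points [Chan-Osserman-Pflueger '19]. We extend it
to any number $m\geq 3$ of general points, for series of rank $r$ and of every degree $d$ and
ramification, provided the genus $g$ is at least $(m-2)r^3$. In arbitrary genus, we show that
it holds outside of codimension $3(g-d+r+3)$. In particular, for special linear series and any
number of general marked points, Brill-Noether varieties are normal, and Brill-Noether curves
and surfaces are smooth.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History and overview}
Let $C$ be a general complex curve of genus $g$. Two theorems govern the variety $G^r_d(C)$ of
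linear series of degree $d$ and rank $r$ on $C$. By the \emph{Brill-Noether theorem}
\cite{GH} it has the expected dimension, and by the \emph{Gieseker-Petri theorem}
\cite{Gieseker} it is smooth. The second theorem now has many proofs; see, e.g.,
\cite{EH:Petri, Welters, Lazarsfeld, Clemens, Jensen.Payne}.

Degeneration arguments lead one to impose ramification at marked points of $C$.
D.~Eisenbud--J.~Harris \cite{EH:limit} extended the Brill-Noether theorem to any number $m$
of general points. The corresponding extension of the Gieseker-Petri theorem has been slower
to arrive. The case $m=1$ was studied in \cite{CHT}, and M.~Chan--B.~Osserman--N.~Pflueger
\cite{COP} determined the singular locus for $m\leq 2$. Proofs for $m=2$ by way of Petri maps
were given in \cite{Pflueger, Teixidor}.

The two-pointed proofs degenerate $C$ to a chain, with a marked point at each end. When
$m\geq 3$, any such degeneration has a component with three special points. On a rational
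component of this kind one must intersect three Schubert varieties with respect to flags
osculating a rational normal curve, and these flags are not general. Such intersections are
transverse when they are zero-dimensional \cite{MTV}. When they are one-dimensional
(\emph{Schubert curves} \cite{Levinson, Gillespie.Levinson}) their real points are smooth, but
smoothness at the remaining points is not known. Moreover, the versality theorem of
\cite{Pflueger} is false for three points, as is observed there. We are not aware of an
earlier theorem that describes the singularities for $m\geq 3$ in arbitrary rank and in
positive dimension.

We prove such theorems without solving the three-pointed problem in genus $0$. Instead, we
show that an obstruction to smoothness, wherever it may arise, cannot survive in the presence
of enough genus.

\subsection{Smoothness results}
We work over $\C$ and assume $m\geq 3$. Let $(C,p_1,\ldots,p_m)$ be a smooth projective curve
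of genus $g$ with distinct marked points. A {\bf linear series} $\ell=(L,V)$ consists of a
line bundle $L$ of degree $d$ and a subspace $V\subseteq H^0(C,L)$ of dimension $r+1$. Its
{\bf vanishing sequence} at a point $p$ is the list $a_0<\cdots<a_r$ of orders at $p$ of the
nonzero elements of $V$. Its {\bf weight} at $p$ is $\wt_p(V):=\sum_j(a_j-j)$; this is the
order at $p$ of the Wronskian of $V$.

Fix sequences $a^i=(0\leq a^i_0<\cdots<a^i_r\leq d)$ for $1\leq i\leq m$. The
{\bf Brill-Noether variety}
\[G:=G^r_d(C,(p_1,a^1),\ldots,(p_m,a^m))\subseteq G^r_d(C)\]
parametrizes series whose vanishing sequence at each $p_i$ is at least $a^i$. It carries the
usual determinantal scheme structure. For a general pointed curve, every component of $G$ has
dimension
\[\rho:=g-(r+1)(g-d+r)-\sum_{i=1}^m\sum_{j=0}^r(a^i_j-j),\]
by \cite[Theorem~4.5]{EH:limit}. Following \cite{COP}, let $G^\circ\subseteq G$ be the open
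set on which
\[\dim V(-a^i_jp_i)=r+1-j \text{\ \ whenever $j>0$ and $a^i_j>a^i_{j-1}+1$.}\]

Let $\Omega_a\subseteq {\rm Gr}_{r+1}(\C[t]/t^{d+1})$ be the {\bf Schubert variety} of
subspaces with vanishing sequence at least $a$. Taking jets at the marked points sends
$\ell\in G$ to a point of $\Omega_{a^1}\times\cdots\times\Omega_{a^m}$. Say that $G$ is
{\bf standard} at $\ell$ if it has dimension $\rho$ there, and its germ at $\ell$ is smoothly
equivalent to the germ of this product at that point. (Two germs are {\bf smoothly
equivalent} if a third germ maps smoothly to both.) In this case $G$ inherits the local
properties of Schubert varieties. Thus it is normal and Cohen-Macaulay at $\ell$, with rational
singularities. Also, by \cite[$\mathsection$2]{COP}, it is smooth at $\ell$ if and only if
$\ell\in G^\circ$.

\begin{theorem}[Many-pointed Gieseker-Petri theorem]\label{thm:main}
Let $(C,p_1,\ldots,p_m)$ be a general pointed curve of genus
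\[g\geq r(r-1)\big((m-2)r-1\big).\]
Then $G$ is standard at every point. In particular, the smooth locus of $G$ is exactly
$G^\circ$.
\end{theorem}

The bound is at most $(m-2)r^3$, and it depends neither on $d$ nor on the ramification. Hence
for each $r$ and $m$, the problem is settled in all but finitely many genera.

\begin{example}
For three marked points, Theorem~\ref{thm:main} covers all maps to $\PP^2$ once $g\geq 2$,
and all maps to $\PP^3$ once $g\geq 12$.\qed
\end{example}

Our second theorem has no hypothesis on the genus, and is uniform in $m$.

\begin{theorem}[Codimension bound]\label{thm:codim}
Let $(C,p_1,\ldots,p_m)$ be a general pointed curve of any genus $g$. Then $G$ is standard
outside of a closed subset of dimension at most
\[\rho-3(g-d+r+3).\]
\end{theorem}

Here a set of negative dimension is empty. The theorem has content when $d\leq g+r+2$. This
includes the range $d<g+r$ of special linear series.

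\begin{corollary}\label{cor:normal}
Let $(C,p_1,\ldots,p_m)$ be general and $d\leq g+r+2$.
\begin{itemize}
\item[(I)] $G$ is normal and Cohen-Macaulay, and its singular locus has codimension at least
$3$. In particular, if $G$ is a curve or a surface, then it is smooth.
\item[(II)] If $\rho<3(g-d+r+3)$, then the smooth locus of $G$ is $G^\circ$. This applies
whenever $d<g+r$ and $\rho\leq 11$.
\end{itemize}
\end{corollary}

We do not obtain the many-pointed theorem for all parameters. It remains open when $g$ is
below the bound of Theorem~\ref{thm:main} and also $\rho\geq 3(g-d+r+3)$. In particular, we do
not decide whether all Schubert curves are smooth.

\subsection{Petri tensors and the proofs}
Our argument has four parts:
\begin{enumerate}
\item A nonstandard point of $G$ yields a \emph{Petri tensor}, a meromorphic analogue of an
element of the kernel of the Petri map (Sections~\ref{sec:tensors}
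and~\ref{sec:obstructions}).
\item On a rational cuspidal curve, we use this tensor as the kernel of an integral operator.
The operator produces three unexpected sections of $L$, which proves Theorem~\ref{thm:codim}
(Section~\ref{sec:codim}).
\item We compute how the leading term of a Petri tensor crosses an elliptic curve. We deduce
that its order cannot stay constant across $r(r-1)$ generic elliptic curves
(Section~\ref{sec:steps}).
\item The rational component carrying the marked points bounds this order. Together with (3),
this proves Theorem~\ref{thm:main} (Section~\ref{sec:main}).
\end{enumerate}

Several ingredients are classical. E.~Arbarello--M.~Cornalba \cite{AC} observed that on a
general curve the kernel of the Petri map is also killed by a first Gaussian map; part (1) is
the pointed form of this. The higher maps $\mu_\nu$ below also appear in \cite{Clemens}. The
use of cuspidal curves and the Pl\"ucker formula comes from \cite{EH:cusp}. Following the order
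of a tensor along a chain is the method of \cite{EH:Petri, Welters}; for sections with poles it
was developed in \cite{Pflueger}.

\section{Petri tensors}\label{sec:tensors}
Let $C$ be a smooth projective curve, $S\subset C$ a finite set and $L$ a line bundle.
Consider a nonzero tensor
\[\xi=\sum_j f_j\otimes\varphi_j\ \in\
\Gamma(C\setminus S,L)\otimes\Gamma(C\setminus S,K_C\otimes L^{-1}).\]
We also regard $\xi$ as a section on $(C\setminus S)^2$. In a local coordinate and
trivialization, set
\[\mu_\nu(\xi):=\sum_j f_j^{(\nu)}\varphi_j.\]
The {\bf depth} of $\xi$ is the least $e$ with $\mu_e(\xi)\neq 0$. It is the order of vanishing
of $\xi$ along the diagonal, and $\mu_e(\xi)$ is a well-defined section of $K_C^{e+1}$ on
$C\setminus S$. Call $\xi$ a {\bf Petri tensor} on $(C,S)$ if
\[\mu_0(\xi)=\mu_1(\xi)=0.\]
Write $\rk\xi$ for the rank of $\xi$ as a tensor.

At a point $p\in C$, choose a trivialization of $L$ and a local coordinate, denoted by $t$ in
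the first factor and by $s$ in the second. Expand
\[\xi=\sum_{a,b}\xi_{a,b}\,t^as^b\,\frac{ds}{s}.\]
The {\bf order} of $\xi$ at $p$ is
\[\ord_p\xi:=\min\{a+b:\xi_{a,b}\neq 0\}.\]
A {\bf form} is a nonzero finitely supported sequence $c=(c_n)_{n\in\Z}$, taken up to scaling
and up to shifting the index. If $h=\ord_p\xi$, the {\bf leading form} of $\xi$ at $p$ is
$(\xi_{n,h-n})_n$, and the {\bf reversed leading form} is $(\xi_{-n,h+n})_n$. The order and
these forms do not depend on the choices. They are also unchanged if $L$ is twisted by a
divisor supported on $S$.

\begin{example}
On $(\PP^1,\{\infty\})$, $\xi=(t-s)^2\,ds$ is a Petri tensor of rank $3$ and depth $2$. Its
order is $3$ at each finite point and $-3$ at $\infty$. Each leading form is $(1,-2,1)$.\qed
\end{example}

\begin{lemma}\label{lem:basic}
Let $\xi$ be a Petri tensor on $(C,S)$ of depth $e$.
\begin{itemize}
\item[(I)] $2\leq e<\rk\xi$.
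\item[(II)] At each point, and for each $h\in\Z$,
\[\sum_a\xi_{a,h-a}=\sum_a a\,\xi_{a,h-a}=0.\]
Hence each nonzero homogeneous part of $\xi$ has at least three terms.
\item[(III)] A leading form of $\xi$ has at most $\rk\xi$ nonzero terms.
\item[(IV)] If $C=\PP^1$, then $\sum_{p\in S}\ord_p\xi\leq(e+1)(|S|-2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(I): Write $\xi$ with $\rk\xi$ summands. The $f_j$ are linearly independent, so their
Wronskian is nonzero. Thus $\mu_\nu(\xi)\neq0$ for some $\nu<\rk\xi$.

(II): These sums are the coefficients of $\mu_0(\xi)$ and $\mu_1(\xi)$.

(III): Let $h$ be the order. The matrix $(\xi_{a,h-a'})$, with $a,a'$ ranging over the support
of the leading form, is triangular with nonzero diagonal. It is a submatrix of
$(\xi_{a,b})$, which has rank $\rk\xi$.

(IV): As a rational section of $K_C(S)^{e+1}$, $\mu_e(\xi)$ has order at least $\ord_p\xi$ at
each $p\in S$ and is regular elsewhere.
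\end{proof}

\section{Obstructions}\label{sec:obstructions}
Let $\ell=(L,V)$ be a linear series on $(C,p_1,\ldots,p_m)$, and set $D:=p_1+\cdots+p_m$. An
{\bf obstruction} at $\ell$ is a Petri tensor $\xi=\sum_{j=0}^rf_j\otimes\varphi_j$ on
$(C,\{p_1,\ldots,p_m\})$, where $f_0,\ldots,f_r$ is a basis of $V$, such that for each $i$:
\begin{itemize}
\item[(O.1)] $\ord_{p_i}\xi\geq 1$; and
\item[(O.2)] $\Res_{p_i}(f\varphi_j)=0$ for all $f\in V$ and all $j$.
\end{itemize}
If one exists, $\ell$ is {\bf obstructed}. Suppose the $f_j$ have distinct orders $a_j$ at
$p_i$. Then (O.1) says precisely that $\varphi_j$ has a pole of order at most $a_j$ at $p_i$,
for every $j$.

\begin{lemma}\label{lem:closed}
In a family of smooth pointed curves, the obstructed series form a closed subset of the
relative $G^r_d$. Consequently, if $G$ contains an obstructed series for the general pointed
curve, then it does so for every smooth pointed curve over every algebraically closed
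extension of $\C$.
\end{lemma}
\begin{proof}
An obstruction lies in $V\otimes H^0(K_C\otimes L^{-1}((d+1)D))$. These spaces form a vector
bundle on the relative $G^r_d$, and the conditions on $\xi$ are closed in its
projectivization. The second claim follows since the relative $G$ is proper and
$\mathcal{M}_{g,m}$ is irreducible.
\end{proof}

\begin{proposition}\label{prop:standard}
On a general pointed curve, $G$ is standard at every series that is not obstructed.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be a smooth irreducible variety with a smooth map to the stack
$\mathcal M_{g,m}$. Fix $N>2g$, so that $H^1(L(ND))=0$. Let $Y$ be the variety of tuples
\[(b,L,f_0,\ldots,f_r),\qquad b\in\mathcal B,\ \ L\in\Pic^d(C_b),\ \ f_j\in H^0(C_b,L(ND)),\]
defined using a Poincar\'e bundle. It is a vector bundle over the relative Picard scheme, so
it is smooth over $\mathcal B$. Let $J:=t^{-N}\C[t]/t^{d+1}\C[t]$. Cover $Y$ by finitely many
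open sets on which we have coordinates and trivializations at the marked points. On each,
taking jets defines a morphism
\[\Psi:Y\to(J^{r+1})^m.\]
Write $\Psi_b$ for its restriction to the fiber $Y_b$.

Let ${\sf B}\subset{\sf GL}(J)$ be the stabilizer of the filtration by order. The group
${\sf H}:=({\sf GL}_{r+1}\times{\sf B})^m$ acts on $(J^{r+1})^m$. Changing the coordinates and
trivializations changes $\Psi$ by a map from $Y$ to ${\sf H}$. On tuples of frames, ${\sf H}$
has finitely many orbits, indexed by vanishing sequences. Let $\widetilde\Omega$ be the
${\sf H}$-stable variety of tuples of frames that span a point of $\prod_i\Omega_{a^i}$. Then
$\Psi_b^{-1}(\widetilde\Omega)$ is the frame bundle of the tautological bundle on $G$. Let $y$
be a point of it lying over $\ell$, and let $O$ be the orbit of $\Psi(y)$.

\smallskip\noindent
({\sf If $\Psi_b$ is transverse to $O$ at $y$, then $G$ is standard at $\ell$}): In this case
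the action map ${\sf H}\times Y_b\to(J^{r+1})^m$ is smooth at $(1,y)$. Under it, the preimage
of $\widetilde\Omega$ is ${\sf H}\times\Psi_b^{-1}(\widetilde\Omega)$. This gives the smooth
equivalence. It also shows that the dimension of $G$ at $\ell$ is
\[g+(r+1)(d+mN+1-g)-\sum_{i,j}(N+a^i_j-j)-(r+1)^2=\rho.\]

\smallskip\noindent
({\sf For general $b$, it suffices that $\Psi$ be transverse to $O$ at $y$}): The points of
$\Psi^{-1}(O)$ at which $\Psi$ is transverse to $O$ form a smooth variety. By generic
smoothness, its projection to $\mathcal B$ is smooth over a dense open set. At a point where
this projection is smooth, $\Psi_b$ is transverse to $O$. There are only finitely many $O$ to
consider.

\smallskip\noindent
({\sf If $\Psi$ is not transverse to $O$ at $y$, then $\ell$ is obstructed}): There is a
nonzero covector $(\psi_{ij})$, with $\psi_{ij}\in J^*$, that kills both the tangent space of
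$O$ and the image of $d\Psi$. By the residue pairing, regard $\psi_{ij}$ as the jet at $p_i$ of
a section of $K_C\otimes L^{-1}((d+1)D)$.

First vary only $f_j$. We find that $(\psi_{ij})_i$ kills the image of the first map in the
exact sequence
\[H^0(L(ND))\to J^m\to H^1(L(-(d+1)D))\to0.\]
By Serre duality, the $\psi_{ij}$ are the jets of a global section $\varphi_j$ of
$K_C\otimes L^{-1}((d+1)D)$. Set $\xi:=\sum_jf_j\otimes\varphi_j\neq0$.

That the covector kills the ${\sf GL}_{r+1}$-directions at $p_i$ is (O.2). To read off the
${\sf B}$-directions, change basis so that the $f_j$ have distinct orders $a_j$ at $p_i$. The
Lie algebra of ${\sf B}$ sends the $f_j$ to arbitrary, independently chosen elements of order
at least $a_j$. Thus $\varphi_j$ has a pole of order at most $a_j$, which is (O.1).

Finally, let $x$ be an unmarked point with local coordinate $t$. Trivialize $L$ near $x$ and
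let $\nu\in\{0,1\}$. Reglue a disc around $x$ to $C\setminus\{x\}$ using the operator
$1+\epsilon t^{-1}\partial_t^\nu$. This gives a first-order deformation of the pointed curve
together with $L$. Since $H^1(L(ND))=0$, each $f_j$ extends to it. That is, there is a section
$\dot f_j$ of $L(ND)$ on $C\setminus\{x\}$ such that $\dot f_j-t^{-1}f_j^{(\nu)}$ is regular at
$x$. As $\mathcal B$ is versal, these data come from a tangent vector of $Y$. Its image under
$d\Psi$ is given by the jets of the $\dot f_j$, modulo the tangent space of $O$. By the residue
theorem,
\[0=\sum_{i,j}\Res_{p_i}(\dot f_j\varphi_j)=-\Res_x\big(t^{-1}\mu_\nu(\xi)\big).\]
Hence $\mu_0(\xi)$ and $\mu_1(\xi)$ vanish at every such $x$, and $\xi$ is an obstruction.
\end{proof}

\section{Proof of the codimension bound (Theorem~\ref{thm:codim})}\label{sec:codim}

\subsection{An integral operator on cuspidal curves}
Let $C_0$ be a rational curve with $g$ ordinary cusps and no other singularities, and let
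$p_1,\ldots,p_m$ be distinct smooth points. Let $\omega$ be its dualizing sheaf, and let $\LL$
be a torsion-free sheaf of rank one with $\chi(\LL)=d+1-g$. At a cusp, with local ring
$\C[[t^2,t^3]]$, there are two possibilities (see \cite{EH:cusp}):
\begin{itemize}
\item $\LL\cong\C[[t^2,t^3]]$ and $\mathcal Hom(\LL,\omega)\cong\C[[t^2,t^3]]\,t^{-2}dt$; or
\item $\LL\cong\C[[t]]$ and $\mathcal Hom(\LL,\omega)\cong\C[[t]]\,dt$.
\end{itemize}
In the first case call the cusp {\bf active}. Suppose $g'$ cusps are active. Then the pullback
of $\LL$ to $\PP^1$, modulo torsion, is $\OO(d-g+g')$. Thus $H^0(\LL)$ is a subspace of
$H^0(\OO(d-g+g'))$, no element of which has order exactly $1$ at an active cusp.

\begin{lemma}\label{lem:three}
Let $f_0,\ldots,f_r$ be a basis of $V\subseteq H^0(\LL)$, and let
$\varphi_j\in\Hom(\LL,\omega((d+1)D))$. Suppose $\xi=\sum_jf_j\otimes\varphi_j$ is a Petri
tensor on $\PP^1$ (punctured at the marked points and cusps) that satisfies {\rm (O.1)} and
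{\rm (O.2)} at each $p_i$. Then $h^0(\LL)\geq r+4$.
\end{lemma}
\begin{proof}
For $f\in V$, the rational differential $f\varphi_j$ has no residues. At the marked points this
is (O.2), and at the cusps it follows from the local description above. So it has a rational
antiderivative. Fix a general point $o\in\PP^1$ and define
\[(Tf)(x):=\sum_jf_j(x)\int_o^xf\varphi_j.\]

We claim $Tf\in H^0(\LL)$. This only needs to be checked at a point $p$ that is a marked point
or an active cusp. Write $f=\sum_{i\geq0}\gamma_it^i$ at $p$. Changing the constants of
integration changes $Tf$ by an element of $V$. Hence
\[Tf\equiv\sum_{b+i\neq0}\frac{\xi_{a,b}\,\gamma_i}{b+i}\,t^{a+b+i}\pmod V,\]
and this series has order at least $\ord_p\xi$. At a marked point we are done by (O.1). At an
active cusp, $\xi_{a,b}\neq0$ requires $a\in\{0,2,3,\ldots\}$ and $b\in\{-1,1,2,\ldots\}$. So
there is at most one term of degree $-1$, none of degree $0$, and at most two of degree $1$.
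By Lemma~\ref{lem:basic}(II), $\ord_p\xi\geq2$. This proves the claim.

Let $e$ be the depth of $\xi$, so $2\leq e\leq r$ by Lemma~\ref{lem:basic}(I). As $o$ is
general, $V$ has vanishing sequence $0,1,\ldots,r$ at $o$, and near $(o,o)$ the tensor $\xi$ is
a unit times $(t-s)^e\,ds$. Since $\int_0^t(t-s)^es^i\,ds$ is a nonzero multiple of
$t^{e+i+1}$, the operator $T$ raises order at $o$ by exactly $e+1$. Therefore $H^0(\LL)$ has
elements of the orders $0,\ldots,r$ and also of the three larger orders $r+e-1$, $r+e$ and
$r+e+1$.
\end{proof}

\subsection{Counting weights and the conclusion of the proof}

\begin{proposition}\label{prop:rho}
If $G$ contains an obstructed series for the general pointed curve, then
$\rho\geq3(g-d+r+3)$.
\end{proposition}
\begin{proof}
Set $w:=\sum_{i,j}(a^i_j-j)$. Fix $C_0$ as above, with any distinct smooth points $p_i$. Choose
a smoothing of this pointed curve over $\C[[\pi]]$. By Lemma~\ref{lem:closed}, after a finite
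base change, the generic fiber has a series $(L,V)\in G$ with an obstruction $\xi$.

By properness of the compactified Jacobian \cite{Altman.Kleiman}, $L$ extends to a flat sheaf
$\LL$ whose special fiber $\LL_0$ is torsion-free of rank one. The lattice $V\cap H^0(\LL)$
reduces to a subspace $V_0\subseteq H^0(\LL_0)$ of dimension $r+1$, of total weight at least
$w$ at the $p_i$. Likewise, the reduction modulo $\pi$ of $\Hom(\LL,\omega((d+1)D))$ injects
into the corresponding space for $\LL_0$. So a suitable scalar multiple of $\xi$ has a nonzero
reduction. The equations $\mu_0=\mu_1=0$, (O.1) and (O.2) pass to the limit. By
Lemma~\ref{lem:three}, there is a subspace $U_0$ of dimension $r+4$ with
\[V_0\subset U_0\subseteq H^0(\LL_0)\subseteq H^0(\OO(d-g+g')).\]
It has weight at least $r+3$ at each active cusp.

Now let all the $p_i$ tend to one smooth point $q$ of $C_0$. Along a subsequence, the set of
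active cusps is constant and $V_0\subset U_0$ converges to a flag $V_1\subset U_1$. The
Wronskian is a continuous map from a Grassmannian to a projective space. Hence
$\wt_q(V_1)\geq w$, and $U_1$ has weight at least $r+3$ at each active cusp. By the Pl\"ucker
formula, the total weight of $U_1$ is $(r+4)(d-g+g'-r-3)$. Thus
\[\wt_q(U_1)\leq g'-(r+4)(g-d+r+3).\]
If $b_0<\cdots<b_{r+3}$ is the vanishing sequence of $U_1$ at $q$, then that of $V_1$ is at
most $b_3<\cdots<b_{r+3}$. Therefore
\[w\leq\wt_q(U_1)+3(r+1)\leq g-(r+1)(g-d+r)-3(g-d+r+3),\]
as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
By Proposition~\ref{prop:standard}, it is enough to bound the closed set $Z\subseteq G$ of
obstructed series. Suppose it has dimension $\delta\geq0$ for the general pointed curve.

Sending a series to its ramification divisor is a morphism from $G^r_d(C)$ to a symmetric
power $C^{(n)}$. This morphism is finite. Indeed, the divisor determines $L^{r+1}$, and so it
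determines $L$ up to finitely many choices. For fixed $L$, the Wronskian is a linear
projection of the Pl\"ucker embedding of the Grassmannian, and it has no base points. For
$q\in C$, the divisor $q+C^{(n-1)}$ is ample \cite[VII.2.2]{ACGH}. Hence for any further points
$q_1,\ldots,q_\delta$, some $\ell\in Z$ is ramified at all of them.

An obstruction at $\ell$ is regular at the $q_i$. So it is still an obstruction when they are
marked. Apply Proposition~\ref{prop:rho} to the $(m+\delta)$-pointed curve, with the sequence
$(0,\ldots,r-1,r+1)$ imposed at each $q_i$. This gives $\rho-\delta\geq3(g-d+r+3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Since $G$ has pure dimension $\rho$, its frame bundle $\Psi_b^{-1}(\widetilde\Omega)$ is the
preimage, of the expected codimension, of a Cohen-Macaulay subvariety under a map of smooth
varieties. So $G$ is Cohen-Macaulay. Schubert varieties of Grassmannians are smooth in
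codimension $2$ (this is the case $g=0$ of \cite[Theorem~1.4]{COP}). By
Theorem~\ref{thm:codim}, so is $G$. Now (I) follows from Serre's criterion, and (II) is
immediate from Theorem~\ref{thm:codim}.
\end{proof}

\section{Steps across elliptic curves}\label{sec:steps}
Throughout this section, fix an integer $h\geq1$. A {\bf link} is a triple $\EE=(E,P,Q)$,
where $E$ is a curve of genus one and $P-Q$ is not torsion. For forms $c$ and $c'$, write
\[c\xrightarrow{\ \EE\ }c'\]
if there is a Petri tensor on $(E,\{P,Q\})$ that has order $h$ and leading form $c$ at $P$, and
has order $-h$ and reversed leading form $c'$ at $Q$. We call this a {\bf step}. The definition
is algebraic, so it is preserved by automorphisms of $\C$. By Lemma~\ref{lem:basic}(II),
\begin{equation}\label{eqn:moments}
\sum_nc_n=\sum_nnc_n=\sum_nc'_n=\sum_nnc'_n=0.
\end{equation}

\subsection{Ordinary and special steps}
Write $E=\C/\Lambda$ with $P=0$ and $Q=\eta$. Let $\sigma$ and $\zeta$ be the Weierstrass
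functions, and trivialize $K_E$ by $dx$. By twisting at $P$ and $Q$, we may assume that $L$ has
degree $0$. Then $L$ corresponds to a point $v\in\C/\Lambda$, in such a way that
\[F_n(x):=\frac{\sigma(x)^{n-1}\sigma(x-v-n\eta)}{\sigma(x-\eta)^n}
\text{\ \ and \ }
G_n(x):=\frac{\sigma(x)^{n-1}\sigma(x+v-n\eta)}{\sigma(x-\eta)^n}\qquad(n\in\Z)\]
are sections of $L$ and $L^{-1}$, respectively, on $E\setminus\{P,Q\}$. There are two cases.
\begin{itemize}
\item The {\bf ordinary} case is $v\notin\Z\eta+\Lambda$. Here $F_n$ and $G_n$ have order $n-1$
at $P$ and order $-n$ at $Q$. Put $\epsilon_n:=0$ for all $n$.
\item In the {\bf special} case, we twist further so that $v=0$. Then $F_n=G_n$ and $F_1=1$.
We redefine $F_0=G_0:=\zeta(x)-\zeta(x-\eta)$. Now $F_n$ has order $n-1$ at $P$ and order
$-n+\epsilon_n$ at $Q$, where $\epsilon_1:=1$, $\epsilon_0:=-1$ and $\epsilon_n:=0$ otherwise.
\end{itemize}
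In both cases $\{F_n\}$ and $\{G_n\}$ are bases, by Riemann-Roch. Each has distinct orders at
$P$ and distinct orders at $Q$. So, at either point, the order of a tensor is the least order
of a term $F_n\otimes G_{n'}$ that occurs in it. That term has
\begin{equation}\label{eqn:orders}
\ord_P=n+n'-1\text{\ \ and \ }\ord_Q=1-n-n'+\epsilon_n+\epsilon_{n'}.
\end{equation}

\begin{lemma}\label{lem:concave}
A Petri tensor $\xi$ on a link satisfies $\ord_P\xi+\ord_Q\xi\leq0$.
\end{lemma}
\begin{proof}
Otherwise, by \eqref{eqn:orders}, every term of $\xi$ has $n=1$ or $n'=1$. Then $\rk\xi\leq2$,
contradicting Lemma~\ref{lem:basic}(I).
\end{proof}

Define
\[R(z):=\frac{\sigma(z-\eta)\,\sigma(z-h\eta)}{\sigma(z)\,\sigma(z-(h+1)\eta)},\qquad
Z_c(z):=\sum_nc_n\zeta(z+n\eta),\qquad \kappa_n:=n\zeta(\eta)-\zeta(n\eta),\]
the last for $n\neq0$. Then $R$ is an elliptic function of degree $2$. For $z\neq z'$ in $E$,
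we have $R(z)=R(z')$ if and only if $z+z'=(h+1)\eta$. When $\sum_nc_n=0$, the function $Z_c$ is
elliptic and nonconstant.

\begin{lemma}\label{lem:explicit}
Suppose $c\xrightarrow{\EE}c'$. After shifting indices and scaling, the following hold.
\begin{itemize}
\item[(I)] If the step is ordinary, then
\[c'_n=R(v+n\eta)\,c_n\text{\ \ and \ }Z_c(v)=Z_c(v-(h+1)\eta)=0.\]
\item[(II)] If the step is special, then $c_0=c_{h+1}=0$,
\begin{equation}\label{eqn:special}
\sum_{n\neq0}(c_n-c_{h+1-n})\,n\kappa_n=0,
\end{equation}
and $c'$ is given by
\[c'_0=-\sum_nc_n\kappa_n,\qquad c'_{h+1}=-\sum_nc_n\kappa_{h+1-n},\qquad
c'_n=c_n(\kappa_n+\kappa_{h+1-n}-\kappa_h),\]
where $n$ ranges over $\Z\setminus\{0,h+1\}$.
\end{itemize}
In either case, $c'$ is algebraic over the field generated by the ratios of the $c_n$ and the
moduli of $\EE$.
\end{lemma}
\begin{proof}
Rescale the basis elements so that, in the coordinate $t=x$ at $P$,
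\[F_n=t^{n-1}(1+\alpha_nt+\cdots)\text{\ \ and \ }G_{h+1-n}=t^{h-n}(1+\beta_nt+\cdots).\]
By \eqref{eqn:orders}, each term of the tensor has $h+1\leq n+n'\leq
h+1+\epsilon_n+\epsilon_{n'}$. Hence
\[\xi=\sum_nc_nF_n\otimes G_{h+1-n}+A\,(1\otimes F_{h+1})+B\,(F_{h+1}\otimes1),\]
where $A=B=0$ in the ordinary case, and $c_0=c_{h+1}=0$ in the special case. Index $c'$ by
taking $c'_n$ to be the coefficient $\xi_{-n,n-h}$ at $Q$. Then the $n$th summand contributes
only to $c'_n$, while the terms with $A$ and $B$ contribute only to $c'_0$ and $c'_{h+1}$,
respectively.

Consider the elliptic function
\[\sum_nnc_nF_nG_{h+1-n}+(h+1)BF_{h+1}.\]
Each summand has order at least $h-1$ at $P$ and at least $-h-1$ at $Q$. In the sum, the
coefficients of these two orders are $\sum nc_n$ and $\sum nc'_n$, which vanish by
\eqref{eqn:moments}. So the function is a section of $\OO(hQ-hP)$, and hence is zero. Its
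coefficient of $t^h$ at $P$ gives the first equation below. The other two are
Lemma~\ref{lem:basic}(II) in degree $h+1$ at $P$:
\begin{align*}
\textstyle\sum_nnc_n(\alpha_n+\beta_n)+(h+1)B&=0,\\
\textstyle\sum_nc_n(n\alpha_n+(n-1)\beta_n)+hB&=0,\\
\textstyle\sum_nc_n(\alpha_n+\beta_n)+A+B&=0.
\end{align*}
Equivalently,
\begin{equation}\label{eqn:AB}
A=-\sum_nc_n\alpha_n,\qquad B=-\sum_nc_n\beta_n,\qquad
\sum_nc_n\big(n\alpha_n-(h+1-n)\beta_n\big)=0.
\end{equation}

\noindent
({\sf The ordinary case}): Logarithmic differentiation gives
\[\alpha_n=n\zeta(\eta)-\zeta(v+n\eta)\text{\ \ and \ }
\beta_n=(h+1-n)\zeta(\eta)+\zeta(v+(n-h-1)\eta).\]
By \eqref{eqn:moments}, the first two equations of \eqref{eqn:AB} are the asserted vanishing of
$Z_c$. The leading coefficient at $Q$ of the rescaled $F_n$ is
$(-1)^n\sigma(\eta)^{2n-1}\sigma(z-\eta)/\sigma(z)$, where $z=v+n\eta$. The same formula holds
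for $G_{h+1-n}$, with $n$ and $z$ replaced by $h+1-n$ and $(h+1)\eta-z$. The product of the two
is $R(z)$ times a factor independent of $n$.

\smallskip\noindent
({\sf The special case}): Here $\alpha_n=\kappa_n$ and $\beta_n=\kappa_{h+1-n}$ for
$n\neq0,h+1$. So the third equation of \eqref{eqn:AB} is \eqref{eqn:special}. Moreover,
\[F_nF_{h+1-n}-F_h=(\kappa_n+\kappa_{h+1-n}-\kappa_h)F_{h+1},\]
because both sides lie in the one-dimensional space $H^0(\OO((h+1)Q-hP))$ and have the same
coefficient of $t^h$ at $P$. Compare the coefficients of order $-h-1$ at $Q$, and divide by
that of $F_{h+1}$. Together with \eqref{eqn:AB}, this gives the formula for $c'$.

\smallskip
For given $c$ and $\EE$, these formulas leave only countably many possibilities for $c'$. The
set of possibilities is stable under the automorphisms of $\C$ that fix the field in question.
The last claim follows.
\end{proof}

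\begin{example}\label{ex:special}
Let $h=1$ and $v=0$. With the rescaled basis,
\[F_{-1}\otimes F_3+F_3\otimes F_{-1}-2(1\otimes1)-\kappa_3(1\otimes F_2+F_2\otimes1)\]
is a Petri tensor. It gives a special step from $(1,0,-2,0,1)$ to $(1,-1,0,-1,1)$.\qed
\end{example}

\subsection{Steps across a generic link}
Let $\Q(c)$ be the field generated by the ratios of the entries of a form $c$. Say that links
$\EE_1,\ldots,\EE_k$ are {\bf generic over} a countable field $\Bbbk\subset\C$ if their $2k$
moduli are algebraically independent over $\Bbbk$. A {\bf specialization} of $c$ is a point of
the smallest closed subvariety of $\PP(\C^{\supp c})$ that is defined over $\Qbar$ and contains
$c$. Let ${\sf e}_n$ be the sequence with a single $1$ in position $n$. A {\bf terminal form}
is one of the shape
\[{\sf e}_N+{\sf e}_{h+1-N}-{\sf e}_0-{\sf e}_{h+1}\qquad(N\neq0,h+1).\]
For instance, the step of Example~\ref{ex:special} ends at a terminal form.

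\begin{lemma}\label{lem:special}
Let $c\xrightarrow{\EE}c'$ be a special step, with $\EE$ generic over $\Q(c)$. In the indexing
of Lemma~\ref{lem:explicit}(II), $c_n=c_{h+1-n}$ for all $n$. Moreover, $c'$ specializes to a
terminal form.
\end{lemma}
\begin{proof}
The $\kappa_n$ are rational functions of $\wp(\eta),\wp'(\eta),g_2,g_3$ over $\Q$, all
homogeneous of the same weight. Since $\EE$ is generic, \eqref{eqn:special} holds identically
in $(E,\eta)$. Now $n\kappa_n$ is even in $n$ and $\kappa_1=0$. For $n\geq2$, $\kappa_n$ has a
pole where $\eta$ has exact order $n$, whereas $\kappa_1,\ldots,\kappa_{n-1}$ are regular
there. So $\kappa_2,\kappa_3,\ldots$ are linearly independent. Setting $u_n:=c_n-c_{h+1-n}$, we
obtain
\[u_{-n}=-u_n\ \ (n\geq2)\text{\ \ \ and \ \ }u_{h+1-n}=-u_n\ \ (n\in\Z).\]
Suppose $n$ is maximal with $u_n\neq0$. Then $n>(h+1)/2$, so $n\geq2$ and $u_{h+1+n}=u_n\neq0$.
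This contradiction shows that $c$ is symmetric.

As $c$ has at least three terms, we may let $N$ be the largest element of
$\supp c\setminus\{1,h\}$. By symmetry $N\geq(h+1)/2$. Hence $N\geq2$ and $N$ does not divide
$h$. Every other $n\in\supp c\setminus\{1,h\}$ satisfies $0<|n|<N$. Thus, among the $\kappa_n$
that appear in the formula for $c'$, only $\kappa_N$ has a pole where $\eta$ has exact order
$N$. As $\eta$ tends to such a point, the formula for $c'$ tends projectively to
${\sf e}_N+{\sf e}_{h+1-N}-{\sf e}_0-{\sf e}_{h+1}$. This limit is a specialization of $c'$,
because $\EE$ is generic over $\Q(c)$.
\end{proof}

\begin{lemma}\label{lem:terminal}
No step across a link generic over $\Q$ starts at a terminal form.
\end{lemma}
\begin{proof}
Let $c$ be terminal. The only shift of $c$ that is symmetric about $(h+1)/2$ is $c$ itself, and
$c_0\neq0$. By Lemmas~\ref{lem:explicit}(II) and~\ref{lem:special}, the step is not special.

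As a function of $y=z+(h+1)\eta/2$, $Z_c$ is odd and elliptic. So it vanishes at each
$2$-torsion point that is not a pole. If $2N\neq h+1$, it has four simple poles, none of them
torsion. If $2N=h+1$, it has three, and only $y=0$ is torsion. In both cases the $2$-torsion
points account for all the zeros. As $\eta$ is not torsion, no two zeros differ by
$(h+1)\eta$. By Lemma~\ref{lem:explicit}(I), the step is not ordinary.
\end{proof}

\begin{lemma}\label{lem:ordinary}
Let $c\xrightarrow{\EE}c'$ be an ordinary step, with $\EE$ generic over $\Q(c)$. Then $c'$
specializes to a form with fewer nonzero terms than $c$.
\end{lemma}
\begin{proof}
Let $I:=\supp c=\supp c'$ and $R_n:=R(v+n\eta)=c'_n/c_n$ for $n\in I$. No value occurs more
than twice among the $R_n$. We have $|I|\geq4$; if $|I|=3$, then \eqref{eqn:moments} would
force the three $R_n$ to be equal. Also, the $R_n$ take at least three values. For if they took
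two, \eqref{eqn:moments} would give $\sum c_n=\sum nc_n=0$ over each level set, which is
impossible for a set of size two.

A projective variety of positive dimension meets every coordinate hyperplane. So it suffices to
show that $c'$ is not defined over $\Qbar$. Suppose that it is. Then the ratios $R_n/R_{n'}$
lie in the algebraic closure $\Bbbk$ of $\Q(c)$.

We evaluate these ratios on a Tate curve \cite{Tate}. Let $\mathbb K$ be the completed
algebraic closure of $\C((\pi))$, with $\val\pi=1$. Choose $\gamma\in\C\setminus\Bbbk$ and an
integer $M$ that is large compared to $h$ and the elements of $I$. Consider the curve
$\mathbb K^*/\pi^{M\Z}$ with the point $q:=\gamma\pi$. Its $j$-invariant is a nonconstant
element of $\Q((\pi))$. The Weierstrass $x$-coordinate of $q$ is $\gamma\pi+\cdots$, which is
transcendental over $\Bbbk((\pi))$. Hence the two moduli of this pointed curve are
algebraically independent over $\Bbbk$. We may therefore embed a countable algebraically closed
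field of definition of $(E,\eta,v)$ into $\mathbb K$, fixing $\Bbbk$, so that $(E,\eta)$
becomes this curve with the point $q$.

Represent $v$ by $X\in\mathbb K^*$ with $|\val X|\leq M/2$. Put $X_n:=Xq^n$ and
$y_n:=\val X_n=n+\val X$. Write $a\approx b$ if $\val(a/b-1)>0$. By the product formula for the
theta function, after scaling $R$,
\[R_n\approx\frac{(1-X_n/q)(1-X_n/q^h)}{(1-X_n)(1-X_n/q^{h+1})}.\]
Thus we have the following table.
\[\begin{array}{|l|l|}
\hline
y_n<0\text{ or }y_n>h+1 & R_n\approx1\\ \hline
y_n\in\{0,h+1\} & \val R_n\leq0\\ \hline
0<y_n<1\text{ or }h<y_n<h+1 & 0<\val R_n<1\\ \hline
y_n\in\{1,h\} & \val R_n\geq1\\ \hline
1<y_n<h & R_n\approx q\\ \hline
\end{array}\]
Since their ratios are constants, the $R_n$ have a common valuation, and $R_n\approx R_{n'}$
implies $R_n=R_{n'}$. At most two indices lie in the middle row, while $|I|\geq4$. So either
all indices lie in the first two rows, or all lie in the last two. The first and last rows each
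contain at most two indices, since the $R_n$ in such a row are equal. Hence
$I=\{n_1,n_2,n_3,n_4\}$, where $R_{n_1}=R_{n_2}$ and $y_{n_3}+y_{n_4}=h+1$.

The first equality says that $X_{n_1}X_{n_2}=q^{h+1}$ modulo $\pi^{M\Z}$. Taking valuations,
$n_1+n_2\equiv n_3+n_4\pmod M$, and so $n_1+n_2=n_3+n_4$. Then also $X_{n_3}X_{n_4}=q^{h+1}$
modulo $\pi^{M\Z}$, whence $R_{n_3}=R_{n_4}$. Thus the $R_n$ take at most two values, a
contradiction.
\end{proof}

\subsection{Chains of steps}
Say that a form $c$ is {\bf $k$-free} if there is a chain of steps
\begin{equation}\label{eqn:chain}
c=c^0\xrightarrow{\EE_1}c^1\xrightarrow{\EE_2}\cdots\xrightarrow{\EE_k}c^k
\end{equation}
with $\EE_1,\ldots,\EE_k$ generic over $\Q(c)$. Applying automorphisms of $\C$, there is then
such a chain along every $k$-tuple of links generic over $\Q(c)$.

\begin{lemma}\label{lem:specialize}
A specialization $b$ of a $k$-free form $c$ is $k$-free.
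\end{lemma}
\begin{proof}
Take a chain \eqref{eqn:chain} whose links are generic over $\Q(c,b)$. Let $M$ bound the
orders of the poles of all sections that occur in it. For each $i$, consider the pairs
consisting of $L\in\Pic^0(E_i)$ and a point of
\[\PP\big(H^0(L(MP_i+MQ_i))\otimes H^0(L^{-1}(MP_i+MQ_i))\big)\]
that is a Petri tensor with $\ord_{P_i}\geq h$ and $\ord_{Q_i}\geq-h$. These pairs form a
projective variety. By Lemma~\ref{lem:concave}, both inequalities are equalities on it. Hence
the forms at $P_i$ and $Q_i$ are given by morphisms to projective spaces. In the product of
these $k$ varieties, impose the closed condition that consecutive forms agree, with the same
shifts of index as in the given chain.

The resulting initial forms make up a closed set that contains $c$. This set is defined over
the algebraic closure of the field of moduli of the links. That field is linearly disjoint from
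$\Qbar(c)$ over $\Qbar$. So the set contains every specialization of $c$.
\end{proof}

\begin{lemma}\label{lem:free}
For $k\geq1$, a $k$-free form has at least $k+2$ nonzero terms.
\end{lemma}
\begin{proof}
We induct on $k$. The case $k=1$ holds by \eqref{eqn:moments}. Let $k\geq2$ and take a chain
\eqref{eqn:chain} with links generic over $\Q(c)$. By the last claim of
Lemma~\ref{lem:explicit}, $\EE_2,\ldots,\EE_k$ are generic over $\Q(c^1)$. So $c^1$ is
$(k-1)$-free, and by Lemma~\ref{lem:specialize}, so are its specializations. By
Lemmas~\ref{lem:special} and~\ref{lem:terminal}, the first step is not special. Hence, by
Lemma~\ref{lem:ordinary}, there is a $(k-1)$-free form with fewer terms than $c$.
\end{proof}

In the application, the initial form may depend on the links. The next statement allows this.

\begin{proposition}\label{prop:stretch}
Let $r\geq2$. Suppose that in \eqref{eqn:chain} the links are generic over $\Q$ and each $c^i$
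has at most $r+1$ nonzero terms. Then $k<r(r-1)$.
\end{proposition}
\begin{proof}
Suppose $k\geq r(r-1)$. Let $\Bbbk_i$ be the field generated by the moduli of
$\EE_1,\ldots,\EE_i$, and let $\tau_i$ be the transcendence degree of $\Bbbk_i(c^0)$ over
$\Bbbk_i$. The sequence $\tau_i$ is weakly decreasing. By \eqref{eqn:moments},
$\tau_0\leq r-2$.

If $\tau_i=\tau_{i+r}$, then $\EE_{i+1},\ldots,\EE_{i+r}$ are generic over $\Bbbk_i(c^0)$. By
Lemma~\ref{lem:explicit}, $c^i$ is algebraic over that field. So $c^i$ is $r$-free, contrary to
Lemma~\ref{lem:free}. Hence $\tau_{i+r}<\tau_i$ whenever $i+r\leq k$. This gives
$\tau_{r(r-1)}<0$, which is absurd.
\end{proof}

\section{Proof of the many-pointed Gieseker-Petri theorem (Theorem~\ref{thm:main})}
\label{sec:main}
Suppose that the general pointed curve of genus $g$ has an obstructed series in $G$. By
Lemma~\ref{lem:basic}(I), $r\geq2$. Set
\[H:=(m-2)r-1\geq1.\]
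By Proposition~\ref{prop:standard}, it suffices to prove that $g<r(r-1)H$. We may assume
$g\geq1$.

\subsection{Limits of tensors}
Choose links $\EE_i=(E_i,P_i,Q_i)$, for $1\leq i\leq g$, that are generic over $\Q$. Let
$E_{g+1}$ be a copy of $\PP^1$ with $m$ distinct points $p_1,\ldots,p_{m-1},P_{g+1}$. Glue
$Q_i$ to $P_{i+1}$ for $1\leq i\leq g$, and put $p_m:=P_1$. Smooth this stable pointed curve
over $\C[[\pi]]$. By Lemma~\ref{lem:closed}, after a finite base change, the generic fiber has
a series $(L,V)$ with an obstruction $\xi=\sum_jf_j\otimes\varphi_j$. Resolve the singularities
of the total space. This inserts a chain of rational curves between $Q_i$ and $P_{i+1}$. Extend
$L$ to a line bundle $\LL$ on the resulting regular surface, and let $\omega$ be the relative
dualizing sheaf.

Let $W$ be the span of the $\varphi_j$, and let $Z$ be a component of the special fiber. The
elements of $V$ and $W$ that are regular along $Z$, as sections of $\LL$ and
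$\omega\otimes\LL^{-1}$, form lattices $V_Z$ and $W_Z$. Modulo $\pi$, these inject into the
spaces of rational sections on $Z$. Scale $\xi$ to be a primitive element of $V_Z\otimes W_Z$,
and let $\xi_Z$ be its reduction. Then $\xi_Z$ is a Petri tensor of rank at most $r+1$ on $Z$,
punctured at its nodes and marked points. Its order is at least $1$ at each marked point of
$Z$.

\begin{lemma}\label{lem:node}
If components $Z$ and $Z'$ meet at $x$, then $\ord_x\xi_Z+\ord_x\xi_{Z'}\geq0$. If equality
holds, the leading form of $\xi_Z$ at $x$ is the reversed leading form of $\xi_{Z'}$.
\end{lemma}
\begin{proof}
The completed local ring at $x$ is $\C[[t,t']]$ with $tt'=\pi$, where $t$ is a coordinate on
$Z$ and $t'$ is a coordinate on $Z'$. Trivialize $\LL$, and use the generator $dt/t=-dt'/t'$ of
$\omega$. Substituting $t'=\pi/t$, expand
\[\xi=\sum_{a,b\in\Z}\xi_{a,b}\,t^as^b\,\frac{ds}{s}\text{\ \ with $\xi_{a,b}\in\C((\pi))$.}\]
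Then $\xi_Z$ consists of the terms that minimize $\val\xi_{a,b}$. Likewise, $\xi_{Z'}$ consists
of the terms that minimize $\val\xi_{a,b}+a+b$, with the exponents negated.

Let $(a,b)$ give a leading term of $\xi_Z$ and let $(a',b')$ give a leading term of
$\xi_{Z'}$. Then
\[\val\xi_{a,b}+a+b\ \geq\ \val\xi_{a',b'}+a'+b'\ \geq\ \val\xi_{a,b}+a'+b'.\]
Thus $\ord_x\xi_Z=a+b\geq a'+b'=-\ord_x\xi_{Z'}$. If equality holds, then both leading forms
consist of the terms of least valuation among those of degree $a+b$.
\end{proof}

On an inserted rational component $Z$, with nodes $0$ and $\infty$, the tensor $\xi_Z$ is a
Laurent polynomial in $t$ and $s$ times $ds/s$. Hence $\ord_0\xi_Z+\ord_\infty\xi_Z\leq0$.
Equality holds only if this polynomial is homogeneous, in which case its two leading forms are
reverses of one another. Write $\xi_i:=\xi_{E_i}$. Combining this with Lemma~\ref{lem:node}
gives
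\begin{equation}\label{eqn:bridge}
-\ord_{Q_i}\xi_i\leq\ord_{P_{i+1}}\xi_{i+1}.
\end{equation}
Moreover, if equality holds, the reversed leading form of $\xi_i$ at $Q_i$ is the leading form
of $\xi_{i+1}$ at $P_{i+1}$.

\subsection{Conclusion of the proof}
For $1\leq i\leq g+1$, let $h_i$ and $c^i$ be the order and the leading form of $\xi_i$ at
$P_i$. Since $P_1$ is a marked point, $h_1\geq1$. By Lemma~\ref{lem:concave} and
\eqref{eqn:bridge},
\[h_i\leq-\ord_{Q_i}\xi_i\leq h_{i+1}.\]
On the rational component $E_{g+1}$, parts (I) and (IV) of Lemma~\ref{lem:basic} give
\[h_{g+1}+(m-1)\leq(r+1)(m-2).\]
Therefore
\[1\leq h_1\leq h_2\leq\cdots\leq h_{g+1}\leq H.\]

At most $H-1$ of the $g$ inequalities $h_i\leq h_{i+1}$ are strict. The others fall into at
most $H$ runs of consecutive equalities. If $h_i=h_{i+1}$, then $\xi_i$ defines a step
$c^i\xrightarrow{\EE_i}c^{i+1}$ with $h=h_i$. By Lemma~\ref{lem:basic}(III), each $c^i$ has at
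most $r+1$ nonzero terms. So by Proposition~\ref{prop:stretch}, each run has at most
$r(r-1)-1$ equalities. Hence
\[g\leq(H-1)+H\big(r(r-1)-1\big)<r(r-1)H,\]
as required.\qed

\end{document}
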